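\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Route}{\mathsf{Route}}

\title{A Simple Proof for Decremental APSP in Expanders\\ and for the Deterministic Cut Player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many deterministic graph algorithms need to find short paths in an expander that is losing edges. Chuzhoy (SODA 2023) showed that, in a constant-degree expander, paths of length $2^{O(1/\eps^6)}\log n$ can be reported with total update time $n^{1+O(\eps)}$. With the same tools she obtained a deterministic almost linear-time Cut Player with inverse-polylogarithmic expansion. Her proofs construct a hierarchy of well-connected graphs, certify it, and maintain it under deletions.

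We give short proofs of both theorems, with better parameters. They rest on one four-step recursive procedure that routes a prescribed set of vertex pairs. The procedure splits the \emph{pairs} into groups, so its subproblems never have to be connected to each other, and no auxiliary graph has to be certified. The APSP algorithm uses no outside result except Even--Shiloach trees, and it replaces the factor $2^{O(1/\eps^6)}$ by $(1/\eps)^{O(1/\eps)}$.
\end{abstract}

\section{Introduction}

An expander has small diameter, and most of its vertices stay close to each other when a few edges are deleted. In decremental All-Pairs Shortest Paths (APSP) in expanders, an algorithm must exhibit these short paths on request while the deletions arrive online. It may give up on a small, growing set of vertices.

For constant degree and expansion, the algorithms of \cite{CS21,Chu21} report paths of length $(\log n)^{O(1/\eps^2)}$ with total update time about $n^{1+O(\eps)}$. Chuzhoy \cite{Chu23} reduced the length to $2^{O(1/\eps^6)}\log n$. We take this result, Theorem 2.4 of \cite{Chu23}, as the main theorem of that paper, and we prove it in full. We also prove her theorem on the Cut Player of the Cut-Matching Game \cite{KRV09,KKOV07}, which underlies all her algorithms for cut problems, and her bound on the length of the Distanced Matching Game.

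\subsection{Previous Proofs.}

The proof in \cite{Chu23} has five stages. It analyzes the Distanced Matching Game. It plays the game recursively to build a Hierarchical Support Structure. It links the pieces of this structure and shows, by a flow argument, that the result is well-connected. It maintains the hierarchy under deletions by a second recursion. Finally, it combines this data structure with expander pruning \cite{SW19}. The Cut Player is built on top of the dynamic hierarchy.

The first stage is by now easy. It follows from the sparsity of \emph{parallel greedy} graphs, which was established by Haeupler, Hershkowitz and Tan \cite{HHT23} and given short proofs by Bodwin, Haeupler, Hershkowitz and Tan \cite{BHHT25} and by Popova and Tzalik \cite{PT26}. We are not aware of a comparable simplification of the algorithmic stages. The distance oracle of Haeupler, Long and Saranurak \cite{HLS24} handles general graphs, but it relies on length-constrained expander decompositions \cite{HRG22,HHT24} and on a cut-matching game for constant-hop expanders \cite{HHG25}. Chen, Kyng, Probst Gutenberg and Sachdeva \cite{CKPS23} give a simple algorithm for balanced cuts, but it calls decremental APSP as a black box.

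\subsection{Our Proof and Its Sources.}

The new step is a recursion on the demand pairs (Lemma~\ref{lem:route}). It routes prescribed pairs without any APSP data structure, which reverses the order of the argument in \cite{Chu23}. Once prescribed pairs can be routed, we can embed a graph of our choice into the input graph, and we choose one in which the problem is easy.

The other ingredients adapt known ideas. Running many small games to reduce the size of a problem comes from \cite{CGL20,Chu23}, and greedy path peeling with an Even--Shiloach tree from \cite{CK19}. Analyzing a game by removing edges in hindsight is from \cite{Chu23}. Ball growing goes back to \cite{AP90,LR99}, and Lemma~\ref{lem:separate} is a variant of Procedure ProcSeparate of \cite{Chu23}. Lemma~\ref{lem:sparse} is known in sharper forms \cite{BHHT25,PT26}; our proof combines the neighborhood growth of \cite{PT26} with the exponential weights of \cite{HRG22}. Chuzhoy and Parter \cite{CP25} and Haeupler and Roeyskoe \cite{HR25} prune explicit routing graphs, and Lemma~\ref{lem:cube} is an elementary amortized instance of this idea. Embedding an explicit expander in order to find cuts appears in \cite{CKPS23,Chu23}.

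\paragraph{Organization.}
Section~\ref{sec:overview} states the results and Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:game} treats the game, and Section~\ref{sec:peel} the routing procedure. Section~\ref{sec:apsp} completes the proof of the main theorem. Section~\ref{sec:cut} gives the Cut Player.

\section{Overview of Our Results and Techniques}\label{sec:overview}

\subsection{The Distanced Matching Game.}

The game has parameters $n,\delta,d$, and it starts from an edgeless $n$-vertex graph $H$. In iteration $i$, the Distancing Player names disjoint vertex sets $A_i,B_i$ with $|A_i|=|B_i|\ge n^{1-\delta}$, and a set $E_i$ of at most $|A_i|/16$ edges, such that $\dist_{H\setminus E_i}(A_i,B_i)\ge d$. The Matching Player then inserts a matching of at least $|A_i|/8$ new edges between $A_i$ and $B_i$.

\begin{theorem}\label{thm:game}
If $n^\delta\ge2$ and $d\ge 2\lceil1/\delta\rceil+4$, then the game lasts at most $32n^{2\delta}\log n$ iterations.
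\end{theorem}

Theorem 2.1 of \cite{Chu23} gives the bound $n^{8\delta}$ when $\delta<1/4$, $d\ge2^{4/\delta}$ and $n^\delta\ge2^{14}\delta^{-2}\log n$. In that range the bound above is at most $n^{3\delta}$.

\subsection{Decremental APSP in Expanders.}

A graph $G$ is a \emph{$\phi$-expander} if at least $\phi|Y|$ edges leave every vertex set $Y$ with $|Y|\le|V(G)|/2$. The following is the main theorem.

\begin{theorem}\label{thm:apsp}
Let $G$ be a $\phi$-expander with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $0<\phi<1$, and let $2/(\log n)^{1/12}<\eps<1/400$. Suppose that $G$ undergoes at most $\phi n/28$ online edge deletions. There is a deterministic algorithm with total update time $m^{1+O(\eps)}\Delta^2/\phi^2$ that:
\begin{itemize}
\item maintains a vertex set $U$ that only grows, with $|U|\le14t/\phi$ after $t$ deletions; and
\item given $x,y\notin U$, returns an $x$-$y$ path $P$ of length at most $(1/\eps)^{O(1/\eps)}\Delta\log n/\phi$ in the current graph, in time $O(|E(P)|)$.
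\end{itemize}
\end{theorem}

This implies Theorem 2.4 of \cite{Chu23}. That theorem allows $n\phi^2/(2^{13}\Delta^4)$ deletions, and it guarantees $|U|\le2^{11}\Delta^4t/\phi^2$, path length $2^{O(1/\eps^6)}\Delta^2\log n/\phi$, and total update time $O(m^{1+O(\eps)}\Delta^5/\phi^2)$. As in \cite{Chu23}, a reported path need not be simple and may pass through $U$.

\subsection{Path Peeling and the Cut Player.}

\begin{theorem}\label{thm:cut}
Let $G$ be a graph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, and let $2/(\log n)^{1/12}<\eps<1/400$. A deterministic algorithm with running time $(m+n)^{1+O(\eps)}\Delta^3$ computes:
\begin{itemize}
\item either a cut with at most $n/100$ edges and at least $n/4$ vertices on each side; or
\item a set $S$ of at least $n/2$ vertices, such that $G[S]$ is a $\phi^*$-expander, where $1/\phi^*\le(1/\eps)^{O(1/\eps)}\Delta^2\log^2n$.
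\end{itemize}
\end{theorem}

This implies Theorem 2.6 of \cite{Chu23}, which has $1/\phi^*\le2^{O(1/\eps^6)}\Delta^3\log^2n$ and running time $O(m^{1+O(\eps)}\Delta^7)$. (If $m\le n/100$, every bisection is a valid answer.) Section 11 of \cite{Chu23} derives its algorithms for Sparsest Cut, Lowest Conductance Cut, Minimum Balanced Cut and Expander Decomposition from that theorem and earlier work. Those reductions apply unchanged, and we do not repeat them. The intermediate Theorems 2.2, 2.3 and 2.5 of \cite{Chu23} are no longer needed, and we do not reprove them.

Both algorithms use a procedure that either routes many of a given set of pairs in $G$, or finds a sparse cut. The procedure grows a sparse graph $H$ on the endpoints of the pairs, in which every edge stands for a short path of $G$. It divides the pairs into about $n^\eps$ groups and tries to route each group recursively \emph{in $H$}. If the successful groups hold half of the pairs, their paths translate back to $G$ and we are done, whatever else is true of $H$. Otherwise, the failures reveal two large sets that are far apart in $H$. We try to match these sets by short paths in $G$, which is a single-commodity problem, and we add the matching to $H$. A graph built from such matchings must be sparse, so the process ends quickly.

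\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and have unit edge lengths, and logarithms are binary. We write $|G|=|V(G)|+|E(G)|$. For a vertex set $Y$, $\delta_G(Y)$ is the set of edges leaving $Y$, and $B_G(Y,i)$ is the set of vertices within distance $i$ of $Y$. The \emph{congestion} of a collection of paths is the largest number of times that it uses one edge. We will use the inequality $1+x\ge2^x$ for $0\le x\le1$.

\paragraph{Parameters.}
Given $n$ and $\eps$ as in Theorems~\ref{thm:apsp} and~\ref{thm:cut}, we fix
\[
k=\lceil1/\eps\rceil,\quad r=k^3,\quad q=n^{1/r},\quad d=2r+4,\quad \lambda=2rd,\quad c=\lceil q^{2k+3}\rceil,
\]
and we let $N$ be the power of two with $n^{1/k}\le N<2n^{1/k}$. These values stay the same in all recursive calls. Since $400<k<(\log n)^{1/12}$, we have $\log q\ge(\log n)^{3/4}$ and $\lambda\le5k^6\le\log n$. Consequently,
\begin{equation}\label{eq:param}
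q\ge9\log n\ge2\lambda,\qquad \lambda^k=(1/\eps)^{O(1/\eps)},\qquad 2^k\le\lambda^k\le c,\qquad c^k\le q^{3k^2}\le n^{3\eps}.
\end{equation}

\paragraph{Even--Shiloach Trees \cite{ES81}.}
Let $G$ undergo edge deletions, and fix a source vertex and a depth $D\ge1$. An ES-tree deterministically maintains a shortest-path tree on the vertices within distance $D$ of the source, in total time $O(|G|D)$. To root it at a shrinking vertex set, we attach an extra source to that set.

\subsection{Ball Growing.}

For a degree bound $\Delta\ge1$ and a parameter $0<\psi\le1$, we denote $R=\lceil2\Delta\log n/\psi\rceil$.

\begin{observation}\label{obs:ball}
Let $G$ have at most $n$ vertices and maximum degree at most $\Delta$, and let $A\ne\emptyset$ be a vertex set. Some ball $Y=B_G(A,i)$ with $0\le i<R$ has $|\delta_G(Y)|\le\psi|Y|/2$, and it can be found in time $O(\Delta|Y|)$.
\end{observation}

\begin{proof}
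Run breadth-first search until the inequality holds. Each time it fails, the next ball is larger by a factor of more than $1+\psi/(2\Delta)\ge2^{\psi/(2\Delta)}$. After $R$ failures the ball would have more than $n$ vertices.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $H$ have $h\le n$ vertices and maximum degree at most $c$, and let $z>0$. Suppose that every ball of radius $rd$ around a vertex misses at least $2qz$ vertices. Then in time $O(hc)$ we can find vertex sets $A,B$ with $|A|,|B|\ge z$ and $\dist_H(A,B)>d$.
\end{lemma}

\begin{proof}
Start with $A=\emptyset$. While $|A|<z$, pick $v\notin A$ and find the least $i\ge0$ with
\[
|B_{H\setminus A}(v,(i+1)d)|\le q\cdot|B_{H\setminus A}(v,id)|.
\]
Since $h\le q^r$, we have $i<r$. Call these two balls \emph{outer} and \emph{inner}, and add the inner ball to $A$. At the end, let $B$ consist of the vertices that lie in no outer ball.

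The inner balls are disjoint, so the outer balls before the last one have total size less than $qz$. The last one misses at least $2qz$ vertices. Hence $|B|\ge qz\ge z$. The outer balls have total size at most $2h$, which gives the running time.

Now take any path of length at most $d$ that starts in $A$. Its last vertex in $A$ lies in some inner ball, and the rest of the path avoids $A$. So the path ends in the corresponding outer ball, and not in $B$.
\end{proof}

\section{The Distanced Matching Game -- Proof of Theorem~\ref{thm:game}}\label{sec:game}

In this section only, $q\ge2$ and $r\ge1$ are arbitrary.

\begin{lemma}\label{lem:sparse}
Let $H$ be built from $h\le q^r$ isolated vertices by inserting matchings one after another. Suppose that the endpoints of each edge are at distance at least $2r+4$ just before its matching is inserted. Then $|E(H)|\le2qh\log h$.
\end{lemma}

\begin{proof}
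Let $w(v)=\sum_xq^{-\dist(v,x)}$, where $q^{-\infty}=0$. This quantity lies in $[1,h]$ and never decreases. Consider a new edge $(u,v)$, with $w(u)\le w(v)$ just before its matching is inserted, and charge it to $u$.

Fix a vertex $x$, and let $\alpha=q^{-\dist(u,x)}$ and $\beta=q^{-1-\dist(v,x)}$, in terms of the old distances. The insertion raises the term of $x$ in $w(u)$ to at least $\max\{\alpha,\beta\}=\alpha+\beta-\min\{\alpha,\beta\}$. One of the two distances is at least $r+2$, so $\min\{\alpha,\beta\}\le q^{-r-2}$. Summing over $x$, the new value of $w(u)$ is at least
\[
w(u)+\frac{w(v)}q-\frac1{q^2}\ \ge\ \Big(1+\frac1{2q}\Big)w(u)\ \ge\ 2^{1/(2q)}w(u).
\]
A matching charges each vertex at most once, so no vertex is charged more than $2q\log h$ times.
\end{proof}

Removing edges only increases distances. Therefore the lemma also bounds the number of \emph{surviving} edges when deletions are interleaved with the insertions.

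To prove Theorem~\ref{thm:game}, consider the graph after $t$ iterations, and remove $E_1\cup\dots\cup E_t$ from it. At least $\sum_i(|A_i|/8-|A_i|/16)\ge tn^{1-\delta}/16$ edges remain. The remaining parts of the matchings satisfy Lemma~\ref{lem:sparse} with $q=n^\delta$ and $r=\lceil1/\delta\rceil$. Hence $tn^{1-\delta}/16\le2n^{1+\delta}\log n$, as required. \qed

\section{Path Peeling for Prescribed Pairs}\label{sec:peel}

Both of our algorithms use the following theorem. We denote $L=2\lambda^kR=(1/\eps)^{O(1/\eps)}\Delta\log n/\psi$.

\begin{theorem}\label{thm:peel}
Let $G$ have at most $n$ vertices and maximum degree at most $\Delta$, and let $0<\psi\le1$. Let $\Pi\neq\emptyset$ be a multiset of pairs of distinct vertices, with each vertex in $O(kN)$ pairs. A deterministic algorithm with running time $n^{O(\eps)}|G|\Delta/\psi$ computes:
\begin{itemize}
\item either simple paths of length at most $L$ and congestion $n^{O(\eps)}\Delta/\psi^2$ that connect an $n^{-O(\eps)}$ fraction of the pairs; or
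\item a set $Y$ with $|Y|\le|V(G)|/2$ and $|\delta_G(Y)|\le\psi|Y|$ that meets an $n^{-O(\eps)}$ fraction of the pairs.
\end{itemize}
\end{theorem}

A \emph{network} is a graph on at most $n$ vertices with positive integral edge capacities. To \emph{reserve} a simple path is to lower the capacity of each of its edges by $1$, deleting the edges whose capacity reaches $0$. Given a set $M$ of disjoint vertex pairs, we call their vertices \emph{terminals}.

\begin{lemma}\label{lem:route}
For each $0\le j\le k$ there is a deterministic procedure $\Route_j(G,M,D)$, whose input is a network $G$, a set $M$ of $s$ disjoint pairs with $1\le s\le N^j$, and an integer $D\ge1$. It reserves at most $q^2s$ paths in $G$, each of length at most $D$, and ends in one of two ways.
\begin{itemize}
\item \emph{Success.} It returns paths connecting at least $s/2^j$ of the pairs. Each is a concatenation of at most $\lambda^j$ of the reserved paths, and each reserved path is used at most $c^j$ times in total.
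\item \emph{Failure.} It returns two sets of at least $s/q^{2j}$ terminals each, whose distance in the remaining network exceeds $D$.
\end{itemize}
Its running time is $n^{O(\eps)}|G|D$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
Greedily select a set $M\subseteq\Pi$ of $s=\Omega(|\Pi|/(kN))$ disjoint pairs. Let $D=2R$, give every edge capacity $\eta=\lceil cD/\psi\rceil$, and run $\Route_k(G,M,D)$ on a copy of $G$. On success we obtain at least $s/2^k$ paths of length at most $\lambda^kD=L$ and congestion at most $c^k\eta$, which we shortcut to simple paths.

On failure we obtain terminal sets $A,B$ of size at least $a=s/q^{2k}$ with $\dist_{G\setminus F}(A,B)>2R$, where $F$ is the set of deleted edges. Here $|F|\le q^2sD/\eta\le\psi a/2$. Apply Observation~\ref{obs:ball} in $G\setminus F$ to $A$ and to $B$. The two balls are disjoint, so the smaller one, $Y$, has at most $|V(G)|/2$ vertices. It contains at least $a$ terminals. Therefore it meets at least $a/2$ pairs, and $|\delta_G(Y)|\le\psi|Y|/2+|F|\le\psi|Y|$. The stated bounds follow from \eqref{eq:param}.
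\end{proof}

The rest of this section proves Lemma~\ref{lem:route} by induction on $j$.

\subsection{Base Case: $j=0$.}

There is a single pair $(u,v)$. If $\dist_G(u,v)\le D$, we reserve a shortest $u$-$v$ path and return it. Otherwise we fail and return $\{u\}$ and $\{v\}$.

\subsection{Step: $j\ge1$.}

Let $a=s/q^{2j}$. Partition $M$ into at most $N$ non-empty groups $M_1,M_2,\dots$ of at most $N^{j-1}$ pairs each. Let $H$ be a network on the $2s$ terminals, initially without edges. We repeat the following iteration. Capacities are never restored, in $G$ or in $H$.

\begin{enumerate}
\item Call $\Route_{j-1}(H,M_i,\lambda)$ for each group in turn, all on the same network $H$.
\item If the successful groups together contain at least $s/2$ pairs, \emph{succeed}. Return the paths found for these groups, with every edge of $H$ replaced by the path of $G$ that it represents.
\item Otherwise, use Lemma~\ref{lem:separate} to find terminal sets $A,B$ with $|A|,|B|\ge2a$ and $\dist_H(A,B)>d$.
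\item While $\dist_G(A,B)\le D$, reserve a shortest $A$-$B$ path in $G$, remove its endpoints $u,v$ from $A$ and $B$, and insert into $H$ an edge $(u,v)$ of capacity $c$ that represents the path. If this loop finds fewer than $a$ paths, \emph{fail} and return what is left of $A$ and $B$.
\end{enumerate}

\paragraph{Step 3 can be performed.}
When this step is reached, the failed groups contain more than $s/2$ pairs. A failed group $M_i$ provides two sets of at least $|M_i|/q^{2j-2}$ of its own terminals, at distance more than $\lambda=2rd$ in $H$. The later calls of Step 1 only delete edges, so this distance does not drop. Any ball of radius $rd$ is therefore disjoint from one of the two sets. Summing over the failed groups, the ball misses at least $s/(2q^{2j-2})=q^2a/2\ge4qa$ vertices. So Lemma~\ref{lem:separate} applies with $z=2a$. Its degree bound, which affects only the running time, follows from the next claim, since each iteration inserts a matching.

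\begin{claim}\label{claim:iter}
The procedure performs at most $c$ iterations and reserves at most $q^2s$ paths in $G$.
\end{claim}

\begin{proof}
Suppose that $t$ iterations have been completed without success or failure. They inserted some number $p\ge ta$ of edges into $H$. By induction, the recursive calls of one iteration use at most $q^2s\lambda$ units of capacity in $H$. By \eqref{eq:param}, the number of edges deleted from $H$ so far is at most
\[
\frac{tq^2s\lambda}{c}\le\frac{ts}{2q^{2k}}\le\frac{ta}2\le\frac p2.
\]
Each iteration inserted a matching between two sets at distance more than $d=2r+4$. Applying Lemma~\ref{lem:sparse} to the surviving edges gives $p/2\le4qs\log n$. Hence $t\le p/a\le8q^{2k+1}\log n\le c-1$. The final iteration reserves at most $s$ further paths, for a total of at most $8qs\log n+s\le q^2s$.
\end{proof}

\paragraph{The output is correct.}
On failure, each of $A,B$ has kept at least $a$ terminals, and their distance in $G$ exceeds $D$.

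On success, at least $(s/2)/2^{j-1}=s/2^j$ pairs are connected. Each path returned by a recursive call consists of at most $\lambda^{j-1}$ reserved paths of $H$, so it has at most $\lambda^j$ edges. An edge of $H$ lies on at most $c$ reserved paths of $H$. Each of these is used only by the call that reserved it, at most $c^{j-1}$ times. So each edge of $H$ is used at most $c^j$ times. The edges ever inserted into $H$ correspond one-to-one to the paths reserved in $G$, which gives both required bounds.

\subsection{Running Time Analysis.}

We implement Step 4 with an ES-tree of depth $D+2$ in $G$, after attaching a source to $A$ and a sink to $B$. Apart from its recursive calls, an iteration then takes time $O(|G|D+sc)$, and writing the output takes time $O(s\lambda^jD)$. So the work of one call, excluding recursion, is $O(c^2|G|D)$.

A call with $s'$ pairs has at most $cN$ children. Each child runs on a network of size $O(q^2s')$ with length parameter $\lambda$. Their combined work, again excluding recursion, is therefore $O(Nc^4s')$. Each pair is handed to at most $c$ children, so the calls at depth $i$ hold at most $c^is$ pairs altogether. The total running time is $O(c^2|G|D+Nc^{k+4}s)\le n^{O(\eps)}|G|D$. This proves Lemma~\ref{lem:route}. \qed

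\section{APSP in Expanders -- Proof of Theorem~\ref{thm:apsp}}\label{sec:apsp}

We embed into $G$ a fixed graph $X$ in which short paths are easy to maintain. Let $h$ be the power of two with $n/4<h\le n/2$. The following lemma is proved in Section~\ref{sec:cube}.

\begin{lemma}\label{lem:cube}
There is a graph $X$ with $h$ vertices and maximum degree at most $kN$, and a deterministic data structure with the following properties. All vertices are initially \emph{live}. The user may \emph{kill} vertices online, and the data structure may kill further vertices in response.
\begin{itemize}
\item If the user has killed $p$ vertices, then at most $2^kp$ vertices are dead.
\item Either more than $h/2$ vertices are live, or none is.
\item Given two live vertices, it returns a path of length less than $2^k$ between them that visits only live vertices, in time linear in the length of the path.
\end{itemize}
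The construction and all updates take total time $O(kNh)$.
\end{lemma}

We set $\psi=\phi/14$, which determines $R$ and $L$. From now on $G$ denotes the current graph. The set $U$ starts empty and grows only by \emph{admissible} sets. These are the sets $Y\subseteq V(G)\setminus U$ with $|\delta_{G\setminus U}(Y)|\le\psi|Y|$ and $|U\cup Y|\le7n/8$.

\begin{observation}\label{obs:U}
After $t$ deletions, $|U|\le14t/\phi\le n/2$.
\end{observation}

\begin{proof}
Both edge deletions and additions of admissible sets preserve the inequality $|\delta_G(U)|\le\psi|U|$. So at most $t+\psi|U|$ edges leave $U$ in the initial graph. Since $|U|\le7n/8$, expansion shows that this number is at least $\phi\min\{|U|,n-|U|\}\ge\phi|U|/7=2\psi|U|$. Hence $|U|\le t/\psi$.
\end{proof}

\subsection{Data Structures and Initialization.}

The algorithm works in phases. A phase begins by identifying $V(X)$ with any $h$ vertices outside $U$, and by initializing the data structure of Lemma~\ref{lem:cube}. As soon as no live vertex remains, the phase ends and a new one begins.

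Call an edge of $X$ \emph{pending} if it has no endpoint in $U$ and has not yet received a path in this phase. While pending edges exist, we apply Theorem~\ref{thm:peel} to them in the graph $G\setminus U$. If it returns paths, we store them as the paths of the corresponding edges. If it returns a set $Y$, we add $Y$ to $U$. This set is admissible, since $|U|\le n/2$ implies $|U\cup Y|\le3n/4$.

Either outcome removes an $n^{-O(\eps)}$ fraction of the pending edges. So there are $n^{O(\eps)}$ applications, and the stored paths have congestion at most some $\eta^*=n^{O(\eps)}\Delta/\phi^2$. For each edge of $G$, we list the stored paths that contain it.

We then kill all vertices of $X$ that lie in $U$. Lastly, we build an ES-tree in $G\setminus U$ that reaches all vertices within distance $R$ of the set of live vertices.

\subsection{Maintaining the Data Structures.}

When an edge $e$ is deleted from $G$, we kill both endpoints of every stored path that contains $e$, and we update the ES-tree. Thus every edge of $X$ with live endpoints has its path intact in $G$.

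After the initialization and after each deletion, we repeat the following step as long as some vertex $v\notin U$ is missing from the tree. We apply Observation~\ref{obs:ball} to $\{v\}$ in $G\setminus U$, add the resulting ball $Y$ to $U$, and update the tree. The ball has radius less than $R$, so it contains no live vertex. Hence the live vertices, of which there are more than $h/2>n/8$, stay outside $U$, and $Y$ is admissible.

\subsection{Responding to Short-Path Queries.}

Given $x,y\notin U$, we follow the tree from $x$ and from $y$ to live vertices $x'$ and $y'$. We obtain an $x'$-$y'$ path in $X$ from Lemma~\ref{lem:cube}, and replace its edges by their stored paths. The resulting $x$-$y$ path $P$ lies in the current graph and has length at most $2R+2^kL=(1/\eps)^{O(1/\eps)}\Delta\log n/\phi$. It is produced in time $O(|E(P)|)$.

\subsection{Analysis of Total Update Time.}

In a completed phase, our algorithm has itself killed at least $h/2^k$ vertices. All initializations together kill at most $n$ vertices, because each such vertex joined $U$ during that same initialization. Each of the at most $\phi n/28$ deletions kills at most $2\eta^*$ vertices. The number of phases is therefore at most
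\[
1+\frac{2^k}{h}\,(n+\eta^*\phi n)\le n^{O(\eps)}\Delta/\phi.
\]
The initial graph is connected, so $|G|=O(m)$. Within one phase, the embedding, the lists, the ES-tree and the data structure for $X$ take time $n^{O(\eps)}m\Delta/\phi$. The balls grown during maintenance are disjoint, so they cost $O(\Delta n)$ overall. The total update time is $m^{1+O(\eps)}\Delta^2/\phi^2$. To finish the proof of Theorem~\ref{thm:apsp}, it remains to construct $X$.

\subsection{Proof of Lemma~\ref{lem:cube}.}\label{sec:cube}

Let $V(X)=\{0,\dots,h-1\}$. For $0\le i\le k$, cut this set into consecutive intervals of length $\min\{N^i,h\}$, called \emph{level-$i$ blocks}. These partitions are nested, level $0$ consists of singletons, and level $k$ is a single block. Two level-$(i-1)$ blocks inside the same level-$i$ block are \emph{siblings}. We join every two siblings by a perfect matching, so all degrees are at most $kN$.

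The data structure has one rule: whenever at least half of a block is dead, it kills the rest of that block. The second property is immediate. We keep a counter for each block and, for every two siblings, a list of the edges between them that have two live endpoints. This takes total time $O(kNh)$.

Let $p_0=p$, and for $i\ge1$ let $p_i$ be the number of vertices killed by the rule at level $i$. When the rule kills vertices of a level-$i$ block, it kills at most as many as were already dead there. Those were killed by the user or at lower levels, since otherwise the whole block would have been dead. Thus $p_i\le p_0+\dots+p_{i-1}$, and so $p_0+\dots+p_k\le2^kp$.

Let $x\ne y$ be live, and let $i$ be the lowest level at which they share a block. This level depends only on the bitwise XOR of $x$ and $y$, so we read it from a table of size $h$. The level-$(i-1)$ blocks of $x$ and $y$ are siblings, and more than half of each is live. So the matching between them contains an edge $(u,v)$ with live endpoints, where $u$ is in the block of $x$. We take such an edge from the list, and recursively connect $x$ to $u$ and $v$ to $y$. The resulting path has length at most $2^i-1$, and each of its edges costs constant time. \qed

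\section{An Algorithm for the Cut Player -- Proof of Theorem~\ref{thm:cut}}\label{sec:cut}

Here we embed an explicit expander. For an absolute constant $g$, one can build in time $O(n)$ a $g$-regular multigraph $X$ on $V(G)$, with loops, such that for all vertex sets $P,Q$,
\begin{equation}\label{eq:mix}
e(P,Q)\le\frac{g|P||Q|}{n}+\frac g{100}\sqrt{|P||Q|}.
\end{equation}
Here $e(P,Q)$ is the sum of the adjacency matrix of $X$ over $P\times Q$. Indeed, for every $n$, an $n$-vertex $\Omega(1)$-expander of maximum degree $9$ can be built in time $O(n)$ \cite[Theorem 2.4]{CGL20}. Add loops to make all row sums $18$. By Cheeger's inequality, a constant power of this graph has degree $g$ and all nontrivial eigenvalues in $[0,g/100]$. Then \eqref{eq:mix} is the Expander Mixing Lemma (see \cite{HLW06}).

\subsection*{Stage 1: Embedding the Expander.}

Let $\psi=1/200$, which determines $L$, and let $C=100gL$. We maintain a vertex set $U$, initially empty, and stored paths for some non-loop edges of $X$. A non-loop edge is pending if it has no path and no endpoint in $U$. Let $F$ be the set of edges of $G$ that lie on $C$ stored paths. There are at most $gn/2$ stored paths, so $|F|\le gnL/(2C)=n/200$.

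While $|U|<n/4$ and pending edges exist, we apply Theorem~\ref{thm:peel} to them in $(G\setminus F)\setminus U$. If it returns a set $Y$, we add $Y$ to $U$. If it returns paths, we greedily select a maximal edge-disjoint subfamily and store it. The congestion of the stored paths thus never exceeds $C$.

A returned path shares an edge with at most $L\cdot n^{O(\eps)}\Delta\le n^{O(\eps)}\Delta^2$ others. So every application removes an $n^{-O(\eps)}/\Delta^2$ fraction of the pending edges, and the stage takes time $n^{O(\eps)}|G|\Delta^3$.

Throughout, $|\delta_{G\setminus F}(U)|\le\psi|U|$, and hence $|\delta_G(U)|\le n/100$. Suppose that the stage ends with $|U|\ge n/4$. The last set $Y$ took at most half of the remaining vertices, so $|U|\le5n/8$, and we return the cut defined by $U$. Otherwise $|U|<n/4$, and every non-loop edge of $X\setminus U$ has a path.

\subsection*{Stage 2: Extracting the Set $S$.}

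Start with $W=V(G)\setminus U$, and repeatedly remove from $W$ a vertex $v$ with $e(\{v\},W)<0.6g$. Fewer than $\lceil n/10\rceil$ vertices are removed. Otherwise, the set $P$ of the first $\lceil n/10\rceil$ of them would satisfy $e(P,U\cup P)>0.4g|P|$. But $|U\cup P|\le0.36n\le3.6|P|$, so \eqref{eq:mix} bounds this quantity by $0.38g|P|$.

The final set $W$ therefore has at least $n/2$ vertices. For $Q\subseteq W$ with $|Q|\le|W|/2$, inequality \eqref{eq:mix} gives $e(Q,Q)\le0.51g|Q|$, and so
\begin{equation}\label{eq:exp}
e(Q,W\setminus Q)\ge0.09g|Q|.
\end{equation}
Let $\mathcal P$ be the collection of stored paths of the edges of $X[W]$. We return the set $S$ of all vertices on these paths. Applying \eqref{eq:exp} to singletons shows that $W\subseteq S$. This stage takes time $O(nL)$.

Consider a cut of $G[S]$ with $f$ edges. Let $Y$ be a side of the cut for which $Q=Y\cap W$ has at most $|W|/2$ vertices. At most $Cf$ paths of $\mathcal P$ cross the cut, so $g|Q|\le12Cf$ by \eqref{eq:exp}. A path of $\mathcal P$ that meets $Y$ either crosses the cut or has its endpoints in $Q$. Hence at most $13Cf$ paths meet $Y$. They cover $Y$, so $|Y|\le13C(L+1)f$. Thus $G[S]$ is a $\phi^*$-expander for $1/\phi^*=13C(L+1)=(1/\eps)^{O(1/\eps)}\Delta^2\log^2n$. \qed

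\end{document}
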